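\documentclass{JHEP3}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Non-relativistic metrics with supersymmetric extremal limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct type IIB black holes with $z=2$ Schr\"odinger asymptotics whose extremal limit is supersymmetric. They describe a non-relativistic CFT in two spatial dimensions, placed in a constant magnetic field or in a harmonic trap. The BPS solutions preserve two supercharges, have a regular horizon of non-zero area with no closed timelike curves outside it, and can be chosen to approach the direct product $\text{Sch}_5\times S^5$. At zero field the magnetic family reduces to the known charged Schr\"odinger black hole. We find its grand potential in closed form, with a line of third order transitions ending at the BPS point, and we show that $\eta/s=1/4\pi$ throughout. The same family contains smooth solitons in which the particle number circle closes off. These exist for every radius of the circle and give first order confinement-deconfinement transitions, including at zero temperature.}

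\begin{document}

\section{Introduction}

Gravity duals of non-relativistic conformal field theories are modelled on the metric~\cite{son,bala}
\be\label{Schr}
ds^2=r^2\left(-2\,du\,dv-r^2du^2+dx^2+dy^2\right)+\frac{dr^2}{r^2}+ds^2_Y\,,
\ee
which has Schr\"odinger symmetry with dynamical exponent $z=2$. Here $Y$ is a compact manifold, $u$ is time, and momentum around the circle $v\sim v+\Delta v$ counts particles. We set the AdS radius to one. A TsT transformation embeds~\eqref{Schr} in type IIB supergravity and turns planar AdS black holes into black holes with these asymptotics~\cite{mmt,abm,hmr}. Imeroni and Sinha~\cite{IS}, and at the same time Adams et al.~\cite{abdr}, added an R-charge and obtained an extremal limit.

Those constructions do not preserve supersymmetry. The extremal planar black hole from which they start is not BPS, and the twist is along the Reeb vector of $Y$, under which the Killing spinor is charged. The second obstruction also applies to the rotating example of~\cite{abdr}. Supersymmetric Schr\"odinger vacua are known~\cite{bkp,dg}, as are BPS black holes in null warped $\text{AdS}_3$, where the dual theory has no spatial directions~\cite{eg}. As far as we know, no BPS black hole has been found in a vacuum of the form~\eqref{Schr}.

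A second difficulty concerns the confined phase. The Schr\"odinger soliton of~\cite{mann} was found in~\cite{IS} to be compatible with the periodicity of $v$ only at one special radius, and it was asked there whether more general solutions exist.

We address both problems by turning on a magnetic field $2\omega$ for particle number, and by allowing the twist to act along a flavour symmetry. Our results, all in classical supergravity, are the following.
\begin{enumerate}
\item There is an explicit four-parameter family of Schr\"odinger solutions which contains the black hole of~\cite{IS,abdr} at $\omega=0$. For every $\omega>0$ and every particle density it contains a regular black hole that preserves two supercharges when the twist is along a flavour symmetry. For $Y=S^5$ this black hole can be made to approach~\eqref{Schr} with the round sphere. There are also BPS black holes of finite total entropy in a harmonic trap.
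\item The thermodynamics of the magnetic family can be solved in closed form, and $\eta/s=1/4\pi$ at all temperatures, including the BPS point.
\item For $\omega>0$ and every $\Delta v$ there are smooth solitons, free of closed timelike curves, in which the $v$ circle closes off. They lead to confinement-deconfinement transitions with no restriction on the radius.
\end{enumerate}

The five-dimensional solutions that we twist, which we call seeds, are large-spin limits of the black holes of~\cite{clp,cclp}, and several of them are known. The idea of describing a magnetic field or a trap by such a limit, and the neutral seeds, are due to~\cite{mmt}. The BPS magnetic seed is the Nil black hole of~\cite{gr}; see also~\cite{fkm}. The trapped seed is an ultra-spinning black hole~\cite{hkmm,dm}, and the soliton seeds are planar relatives of those in~\cite{cglp,ross}. The same limit has recently been used to study CFTs at large spin~\cite{kmp}.

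We build the solution in section~\ref{s:sol} and find its BPS limit in section~\ref{s:susy}. Sections~\ref{s:thermo} and~\ref{s:visco} treat the thermodynamics and the viscosity, section~\ref{s:soliton} the solitons and section~\ref{s:trap} the trap. Section~\ref{s:concl} lists open problems. Three appendices prove the regularity of the twist and verify the equations of motion and the Killing spinor equation.

\section{TsT of the magnetized AdS black hole}\label{s:sol}

Let $Y$ be a simply connected Sasaki-Einstein five-manifold, with $ds^2_Y=ds^2_{KE}+\Theta^2$, $\Theta=d\psi+P$ and $d\Theta=2J$. Any solution of minimal gauged supergravity,
\be\label{eom}
R_{\mu\nu}=-4g_{\mu\nu}+\tfrac32F_{\mu\lambda}F_\nu{}^\lambda-\tfrac14g_{\mu\nu}F^2\,,\qquad d\star F=F\wedge F\,,
\ee
lifts to the type IIB solution~\cite{bl,gv}
\be\label{lift}
\begin{split}
(ds^2)^{(0)}&=ds_5^2+ds^2_{KE}+\hat\Theta^2\,,\qquad \hat\Theta=\Theta+A\,,\\
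F_5^{(0)}&=-4\,\text{vol}_5+\star F\wedge J+(2J-F)\wedge J\wedge\hat\Theta\,,
\end{split}
\ee
where $\star$ is the five-dimensional Hodge dual.

Our seed depends on four constants $\omega,a,p,q$. In terms of the one-forms
\be
\sigma=dv+\omega(x\,dy-y\,dx)\,,\qquad U=\sigma+a\,du\,,
\ee
it reads
\be\label{seed}
\begin{split}
ds_5^2&=-\omega^2du^2+r^2\left(-2\,du\,\sigma+dx^2+dy^2\right)+\frac{dr^2}{r^2f}+h\,U^2-\frac{2\omega q}{r^2}\,du\,U\\
&=-\frac{r^4f}{h}\,du^2+h\,(U-k\,du)^2+r^2(dx^2+dy^2)+\frac{dr^2}{r^2f}\,,\qquad A=\frac{q}{r^2}\,U\,,
\end{split}
\ee
with
\be
f=1-\frac{4ap-2\omega q}{r^4}+\frac{2(aq^2+\omega^2p)}{r^6}\,,\qquad
h=\frac{2p}{r^2}-\frac{q^2}{r^4}\,,\qquad hk=r^2+\frac{\omega q}{r^2}\,.
\ee
We verify~\eqref{eom} in appendix~\ref{a:eom}. Since $d\sigma=2\omega\,dx\wedge dy$, particles carrying momentum along $v$ feel a constant magnetic field. We take $\omega>0$ unless stated otherwise. The solution is invariant under the Heisenberg group of magnetic translations.

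Suppose that $f(r_+)=0$, $f'(r_+)\geq0$ and $h(r_+)>0$ for some $r_+>0$. The function $r^6f$ is strictly convex in $r^2$ and $r^4h$ is increasing, so $f$ and $h$ are positive for $r>r_+$. The substitution
\be
(du,dv,d\psi)\to(du,dv,d\psi)-\left(1,\;k-a,\;-\frac{qk}{r^2}\right)\frac{\sqrt h\,dr}{r^3f}
\ee
replaces $dr^2/r^2f$ by $2r\,du\,dr/\sqrt h$ and leaves the rest of the ten-dimensional metric unchanged. Thus $r=r_+$ is an analytic Killing horizon, generated by
\be\label{xi}
\xi=\partial_u+\mu_1\partial_v-\mu_2\partial_\psi\,,\qquad \mu_1=k(r_+)-a\,,\qquad \mu_2=\frac{q\,k(r_+)}{r_+^2}\,.
\ee
Its temperature and entropy are
\be\label{TS}
T=\frac{r_+^3f'(r_+)}{4\pi\sqrt{h(r_+)}}\,,\qquad S=4\pi\V\,r_+^2\sqrt{h(r_+)}\,,\qquad \V=\frac{\Delta v\,V_2\,\text{Vol}(Y)}{2\kappa^2}\,,
\ee
where $V_2$ is the area of the $(x,y)$ plane and $\kappa$ is the ten-dimensional gravitational coupling.

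We now perform a TsT transformation~\cite{lm} along $\zeta=\partial_v$ and a Killing vector $K$ of $Y$ that preserves $\Theta$. The twist parameter is absorbed into $K$. Put $\chi=\Theta(K)$, and let norms and dual one-forms refer to the metric~\eqref{lift}. For any $v$-independent seed, the formulae of~\cite{ei} give the string frame solution
\be\label{TsT}
\begin{split}
ds^2&=(ds^2)^{(0)}-\M\left(|K|^2(\zeta^\flat)^2-2\chi A_v\,\zeta^\flat K^\flat+|\zeta|^2(K^\flat)^2\right),\\
e^{2\Phi}&=\M\,,\qquad B=-\M\,\zeta^\flat\wedge K^\flat\,,\qquad \mathcal F_5=F_5^{(0)}-dC_2\wedge B\,,\\
C_2&=\tfrac12\chi\;\iota_\zeta\!\left[\star F+(4J-F)\wedge\hat\Theta\right],
\end{split}
\ee
where, with $g_{vv}$ the five-dimensional metric component,
\be\label{M}
\M^{-1}=1+|K|^2g_{vv}+\left(|K|^2-\chi^2\right)A_v^2\,.
\ee
To obtain $C_2$ from $dC_2=\iota_\zeta\iota_KF_5^{(0)}$ we used $\iota_KJ=-\frac12d\chi$, which together with~\eqref{eom} gives
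\be
\iota_KF_5^{(0)}=6\chi\,J\wedge J-\tfrac12\,d\left(\chi\left[\star F+(4J-F)\wedge\hat\Theta\right]\right).
\ee
For the seed~\eqref{seed} we have $g_{vv}=h$, $A_v=q/r^2$ and
\be
\zeta^\flat=-hk\,du+\frac{2p}{r^2}U+\frac{q}{r^2}\Theta\,,\qquad |\zeta|^2=\frac{2p}{r^2}\,.
\ee
The solution of~\cite{IS}, with parameters $\gamma$, $r_0$ and $Q_{\rm IS}$, is the case
\be
\omega=0\,,\quad K=\partial_\psi\,,\quad a=\frac1{2\gamma^2}\,,\quad q=-\gamma Q_{\rm IS}\,,\quad 2p=\gamma^2\left(r_0^4+\frac{Q_{\rm IS}^2}{r_0^2}\right).
\ee

Since $\chi^2\leq|K|^2$, we have $\M^{-1}\geq1$ wherever $h\geq0$. It then follows from appendix~\ref{a:tst} that~\eqref{TsT} is analytic on and outside the horizon, that~\eqref{xi} and~\eqref{TS} continue to hold, and that
\be\label{guu}
g^{uu}=-\frac{h}{r^4f}<0\,.
\ee
So $u$ is a time function outside the horizon, and there are no closed causal curves there.

To find the asymptotics, consider the dilatation $(u,v,x,y,r)\to(u/\lambda^2,v,x/\lambda,y/\lambda,\lambda r)$. It maps the family to itself, with all four parameters divided by $\lambda^2$. As $\lambda\to\infty$ the solution therefore converges, with all derivatives on compact sets, to
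\be\label{vac}
ds^2=r^2\left(-2\,du\,dv-|K|^2r^2du^2+dx^2+dy^2\right)+\frac{dr^2}{r^2}+ds_Y^2\,,\qquad B=r^2du\wedge K^\flat\,.
\ee
This is the Schr\"odinger invariant vacuum of~\cite{bkp}. The magnetic field does not change the vacuum locally. For $p=q=0$, rotating the $(x,y)$ plane through the angle $\omega u$ gives~\eqref{vac} in the global coordinates of~\cite{bhr}.

In general $|K|^2$ varies over $Y$. On $S^5$ we can remove this dependence with a second twist. Let $\xi_j$ be the phases of the coordinates $z_j$ on $\mathbb C^3$, and define commuting real vectors by
\be\label{K12}
K_1+iK_2=e^{i\pi/4}\sum_{j=1}^3e^{2\pi ij/3}\,\partial_{\xi_j}\,.
\ee
Twist along $(\zeta,K_1)$, perform an S-duality, and then twist along $(\zeta,K_2)$. Appendix~\ref{a:tst} shows that the second step has the same regularity properties as the first. In the vacuum $C_2=0$, so the two contributions to $g_{uu}$ add. Since $|K_1|^2+|K_2|^2=\sum_j|z_j|^2=1$, the asymptotic metric is exactly~\eqref{Schr} with the round sphere. Up to symmetries, this is the vacuum with constant $g_{uu}$ on $S^5$ found in~\cite{dg}. All that follows applies to both the single and the double twist.

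\section{Supersymmetry}\label{s:susy}

Impose the relation
\be\label{bps}
ap=2\omega q\,.
\ee
The five-dimensional norm of $\partial_u$ then becomes $-b^2$, with $b=\omega-aq/r^2$. In appendix~\ref{a:spinor} we show that the seed has the Killing spinor
\be\label{eps}
\epsilon=e^{3i\omega u/2}\sqrt b\;\epsilon_0\,,\qquad \Gamma^0\epsilon_0=\Gamma^{12}\epsilon_0=\Gamma^{34}\epsilon_0=-i\epsilon_0\,,
\ee
where $\epsilon_0$ is constant in a frame that does not depend on $v$. Its Kosmann derivative along $\zeta$ therefore vanishes. Multiples of $\epsilon$ by a complex number give two real supercharges.

We use two known results. First, a five-dimensional Killing spinor lifts to a type IIB Killing spinor of~\eqref{lift}, namely its product with the Killing spinor of $Y$~\cite{gv}. Second, a TsT transformation maps a Killing spinor whose Kosmann derivatives along both directions vanish to a Killing spinor of the new background~\cite{klmo,orsy}. The map is built from the background fields, so it commutes with any symmetry that preserves them and the two directions.

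We therefore choose $K$ to be a \emph{flavour} symmetry, meaning one that leaves the Killing spinor of $Y$ invariant. On $S^5$, the vector $\sum_jn_j\partial_{\xi_j}$ has this property when $\sum_jn_j=0$. With this choice~\eqref{TsT} preserves two supercharges. Both vectors in~\eqref{K12} are flavour symmetries, and S-duality acts on the spinor by a phase, so the double twist preserves them too.

This gives the spinor on an open set. Killing spinors are parallel for a connection built from the fields, which are analytic. The spinor therefore extends over the universal cover of the solution, in particular across the horizon. Being invariant under $\zeta$, it descends to the quotient by $v\sim v+\Delta v$ with periodic fermions.

A regular horizon is obtained for
\be\label{bpsbh}
p=\frac{r_0^6}{2\omega^2}\,,\qquad q=\frac{r_0^4}{2\omega}\,,\qquad a=\frac{2\omega^2}{r_0^2}\,,
\ee
with $r_0>0$ arbitrary. These values obey~\eqref{bps} and give
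\be
f=\left(1-\frac{r_0^2}{r^2}\right)^2\left(1+\frac{2r_0^2}{r^2}\right),\qquad h=\frac{r_0^6\,(4r^2-r_0^2)}{4\omega^2r^4}\,.
\ee
The function $f$ has a double zero at $r_0$ and $h(r_0)>0$, so all the conclusions of section~\ref{s:sol} apply. We have found a regular supersymmetric Schr\"odinger black hole, with
\be
T=0\,,\qquad\mu_1=0\,,\qquad\mu_2=\omega\,,\qquad S=\frac{2\sqrt3\,\pi\V\,r_0^4}{\omega}\,.
\ee

\section{Thermodynamics}\label{s:thermo}

The constants $\mu_1$ and $\mu_2$ in~\eqref{xi} are conjugate to the particle number $N$ and the R-charge $Q$, and the grand potential is $W=E-TS+\mu_1N-\mu_2Q$.\footnote{At $\omega=0$, our $\mu_1$ agrees with that of~\cite{IS}, and our $\mu_2$ is $-2$ times theirs.} We study the range $\mu_1>0$, $\mu_2>-\omega/2$ and obtain the BPS point as a limit.

Define $\Lambda=r_+^2k(r_+)$ and $\Sigma=\omega+\mu_2$. The condition $f(r_+)=0$ is equivalent to $hk^2=2ar_+^2-\omega^2$ at $r_+$. Together with~\eqref{xi} and the definition of $k$, it gives
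\be\label{inv}
r_+^2=\frac{\Lambda-\omega\Sigma}{2\mu_1}\,,\qquad a=\frac{\Lambda+\omega\Sigma}{2r_+^2}\,,\qquad q=\frac{\mu_2r_+^4}{\Lambda}\,,\qquad p=\frac{r_+^6(\Lambda+\mu_2\Sigma)}{2\Lambda^2}\,.
\ee
One then finds $h(r_+)=r_+^4(\Lambda+\omega\mu_2)/\Lambda^2$ and $r_+f'(r_+)=2(2\Lambda-\Sigma^2)(\Lambda+\omega\mu_2)/\Lambda^2$, so that
\be\label{T}
2\pi T=\left(2-\frac{\Sigma^2}{\Lambda}\right)\sqrt{\Lambda+\omega\mu_2}\,,\qquad S=\frac{4\pi\V r_+^4}{\Lambda}\sqrt{\Lambda+\omega\mu_2}\,.
\ee
Black holes correspond to $\Lambda>\omega\Sigma$ with $\Lambda\geq\Sigma^2/2$. In this range $T$ is strictly increasing and unbounded in $\Lambda$. For $\mu_2>\omega$ the family thus contains exactly one black hole at each $T\geq0$. For $\mu_2\leq\omega$ it contains exactly one when $T$ exceeds
\be\label{Tc}
T_c=\frac{\omega-\mu_2}{2\pi}\sqrt{1+\frac{2\mu_2}{\omega}}\,,
\ee
and none otherwise. As $T\to T_c$ we have $r_+\to0$, and~\eqref{inv} shows that the solution tends to the vacuum at fixed $r$.

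Rather than choosing counterterms, we define $W$ by the first law. The condition $\partial W/\partial T=-S$, with $W=0$ in the vacuum, fixes $W$ for $\mu_2\leq\omega$. Analyticity then fixes it for larger $\mu_2$. The result is
\be\label{W}
W=-\frac{\V\,(\Lambda-\omega\Sigma)^3(\Lambda+\mu_2\Sigma)}{4\mu_1^2\,\Lambda^2}\,.
\ee
Indeed, $-\partial_\Lambda W$ and $S\,\partial_\Lambda T$ both equal $\V r_+^4(2\Lambda^2+\Sigma^2\Lambda+2\omega\mu_2\Sigma^2)/\Lambda^3$. At fixed $\Lambda$ one also has $\partial_{\mu_2}W+S\,\partial_{\mu_2}T=-6\V q$ and $\partial_{\mu_1}W=8\V p$. Hence
\be\label{charges}
N=8\V p\,,\qquad Q=6\V q\,,\qquad E=\V\,(4ap-2\omega q)\,.
\ee
These depend only on the coefficients of the falloff in~\eqref{seed}, and they coincide with the usual holographic charges of the seed. At $\omega=0$ we recover $W=-E$, as in~\cite{IS}.

The condition~\eqref{bps} is now recognized as $E=\omega Q$. The BPS black holes~\eqref{bpsbh} have $N=4\V r_0^6/\omega^2$, which can take any positive value, and they satisfy
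\be
S=\frac{2\pi}{\sqrt3}\,Q\,,\qquad 16\,Q^3=27\,\omega\V N^2\,.
\ee

The potential~\eqref{W} is negative, so the black hole is favoured over the vacuum whenever it exists. For $\mu_2<\omega$ it vanishes like $(T-T_c)^3$, and the transition is of third order. At zero temperature $\Lambda=\Sigma^2/2$, and
\be\label{W0}
W=-\frac{\V\,(\mu_2-\omega)^3(\omega+3\mu_2)}{16\mu_1^2}\,,\qquad r_+^2=\frac{\mu_2^2-\omega^2}{4\mu_1}\,,\qquad \mu_2>\omega\,.
\ee
The line~\eqref{Tc} therefore ends in a third order quantum phase transition at $\mu_2=\omega$, whatever the value of $\Delta v$. The BPS black holes are reached by sending $\mu_2\to\omega$ and $\mu_1\to0$ with $r_+$ fixed.

\section{$\eta/s$}\label{s:visco}

Apart from the term $dx^2+dy^2$, every field is built from $\sigma$ and $dx\wedge dy$, which are invariant under $SL(2,\mathbb R)$ acting on the plane. A unimodular deformation of $dx^2+dy^2$ depending on $u$ and $r$ thus enters the action only through its kinetic term. The shear mode $\delta g_x{}^y=e^{-i\Omega u}\phi(r)$ is therefore a minimally coupled massless scalar. By appendix~\ref{a:tst}, its action is the same as in the seed, and
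\be
\partial_\tau^2\phi+\Omega^2\A^2\phi=0\,,\qquad \tau=\int_r^\infty\frac{dr}{r^5f}\,,\qquad \A=r^2\sqrt h=\sqrt{2pr^2-q^2}\,.
\ee
The horizon is at $\tau=\infty$, where $\A$ decreases monotonically to $\A_+>0$. Near the boundary $\A^2\sim\tau^{-1/2}$ is integrable.

Following~\cite{il}, we consider $Z=\partial_\tau\phi/(i\Omega\phi)$, which obeys
\be\label{ric}
\partial_\tau Z=i\Omega\,(\A^2-Z^2)\,.
\ee
The ingoing condition is $Z\to\A_+$ at the horizon. With the prescription of~\cite{hmr}, the Kubo formula gives $\eta\,V_2=\V\lim_{\Omega\to0}\text{Re}\,Z(0)$. At a double zero the low frequency limit needs care~\cite{ejl}, so we give an argument that is uniform in $T$.

Conservation of $\text{Im}(\bar\phi\,\partial_\tau\phi)$ implies $\text{Re}\,Z>0$. Hence $R=(Z-\A)/(Z+\A)$ satisfies $|R|<1$, and by~\eqref{ric}
\be
\partial_\tau R=-2i\Omega\A R-\frac{\partial_\tau\A}{2\A}\,(1-R^2)\,.
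\ee
The first term only rotates the phase of $R$. Integrating from the horizon, we get $|R(\tau)|\leq\log(\A(\tau)/\A_+)$ for every real $\Omega\neq0$. Given $\delta>0$, we can thus choose $\tau_0$ such that $|Z(\tau_0)-\A_+|<\delta$ for all $\Omega$. On $[0,\tau_0]$, equation~\eqref{ric} changes $Z$ by $O(\Omega)$. Therefore $Z(0)\to\A_+$, and comparison with~\eqref{TS} gives
\be
\frac\eta s=\frac1{4\pi}
\ee
for every black hole in the family, including the BPS ones.

\section{Soliton}\label{s:soliton}

In the soliton of~\cite{mann,IS}, the Killing vector that vanishes at the tip has a component along the time direction. In the notation of~\cite{IS} it is $\partial_{\hat x}$, with norm proportional to $1-\hat\gamma^2r^2$, so its closed orbits are timelike at large $r$. To avoid this we close off the $v$ circle itself. This requires $h$ and $hk$ to vanish together, which is possible when $\omega\neq0$.

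For any $r_s>0$ and $\nu>0$, take
\be\label{sol}
q=-\frac{r_s^4}{\omega}\,,\qquad p=\frac{r_s^6}{2\omega^2}\,,\qquad a=\frac{\omega^2}{2r_s^2}\left(1-\frac1{\nu^2}\right).
\ee
In terms of $\varrho^2=r^2-r_s^2$ we find
\be
h=\frac{r_s^6\varrho^2}{\omega^2r^4}\,,\qquad k=\frac{\omega^2r^2(r^2+r_s^2)}{r_s^6}\,,\qquad r^6f=\varrho^2\left[\varrho^2(r^2+2r_s^2)+\frac{r_s^4}{\nu^2}\right].
\ee
Thus $f/h$ is positive and $k$ is finite for all $r\geq r_s$, and both are analytic in $\varrho^2$. Near $\varrho=0$,
\be
\frac{dr^2}{r^2f}+h\,dv^2\simeq\frac{\nu^2}{r_s^2}\left[d\varrho^2+\varrho^2\left(\frac{r_s^2\,dv}{\nu\omega}\right)^2\right].
\ee
If we set $\psi'=\psi-r_s^2v/\omega$, the coefficient of $dv$ in $\hat\Theta$ becomes $r_s^2\varrho^2/\omega r^2$. The ten-dimensional seed is therefore analytic at the tip if $v$ has period $2\pi\nu\omega/r_s^2$ at fixed $\psi'$. In other words, we need
\be\label{ident}
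(v,\psi)\sim(v+\Delta v,\;\psi+2\pi\nu)\,,\qquad r_s^2=\frac{2\pi\nu\omega}{\Delta v}\,.
\ee
The first relation is a boundary condition with R-symmetry holonomy $2\pi\nu$. On $S^5$, integer $\nu$ gives the ordinary identification of $v$. The second relation determines $r_s$, and it can be solved for every $\Delta v$.

The resulting manifold is $\mathbb R^5\times Y$, and $\zeta$ is an analytic vector field on it. Since $h\geq0$, appendix~\ref{a:tst} applies. The twisted soliton is analytic, has the asymptotics~\eqref{vac}, and obeys~\eqref{guu} everywhere, so it has no closed causal curves. The condition~\eqref{bps} holds precisely for $\nu=1/3$. In that case a flavour twist gives a supersymmetric soliton, and the Killing spinor is globally defined because the manifold is simply connected.

The vacuum and the black holes also admit the identification~\eqref{ident}, with either periodicity for the fermions, so the three phases can be compared. We assign to the soliton the charges~\eqref{charges}, which depend only on the falloff. Its grand potential is then independent of temperature:
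\be\label{Wsol}
W_{\rm sol}=\V\left(\frac{2\pi\omega}{\Delta v}\right)^2\left[3\nu^2\left(1+\frac{2\mu_2}{\omega}\right)-1+\frac{8\pi\nu^3\mu_1}{\omega\Delta v}\right].
\ee
This increases with $\nu$, so the smallest $\nu$ allowed by the boundary conditions is the relevant one.

If $W_{\rm sol}>0$, the phases are those of section~\ref{s:thermo}. If $W_{\rm sol}<0$, the soliton replaces the vacuum. The potential~\eqref{W} decreases strictly and without bound as $T$ grows, so the black hole overtakes the soliton at most once as $T$ is raised. The entropy jumps there, and the transition is of first order. Two cases are of particular interest.

For the ordinary identification on $S^5$, with $\nu=1$, we have $W_{\rm sol}<0$ in the range
\be
-\frac\omega2<\mu_2<-\frac\omega3-\frac{4\pi\mu_1}{3\Delta v}\,.
\ee
For every $\Delta v$ this range is non-empty at small enough $\mu_1$. A first order transition from the soliton to the black hole then occurs at a temperature above $T_c$.

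For $\nu<1/3$ and $8\pi\nu^3\mu_1<(1-9\nu^2)\,\omega\Delta v$, the potential~\eqref{Wsol} is negative at $\mu_2=\omega$. It increases with $\mu_2$, while~\eqref{W0} decreases from zero. There is therefore exactly one crossing at $T=0$, at the solution $\mu_2>\omega$ of
\be
(\mu_2-\omega)^3(\omega+3\mu_2)=-\frac{16\mu_1^2}{\V}\,W_{\rm sol}\,.
\ee
The charge $Q$ jumps from a negative to a positive value there. This is a zero temperature confinement-deconfinement transition of the kind sought in~\cite{IS}, and it occurs for every radius.

\section{Harmonic trap}\label{s:trap}

The entropy of the black holes above is proportional to $V_2$. To obtain a finite entropy on the whole plane we use a harmonic trap, whose frequency we set to one.

Start from the black hole of~\cite{cclp}, with parameters $m,q$ and rotation parameters $a_1,j$. Write its time as $u$, and the angle associated with $a_1$ as $\varphi_1=u-(1-a_1^2)\,v$. In these coordinates the fields are analytic at $a_1=1$, where they become the ultra-spinning black hole~\cite{hkmm,dm}
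\be\label{trap}
\begin{split}
ds_5^2={}&-\left[\sin^2\theta+\frac{(1+r^2)\cos^2\theta}{\Xi}\right]du^2-2(1+r^2)\sin^2\theta\,du\,dv+\frac{r^2+j^2}{\Xi}\cos^2\theta\,d\varphi^2\\
&+\rho^2\left(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Xi\sin^2\theta}\right)+h\,U^2-\frac{2q}{\rho^2}\left(j\sin^2\theta\,du+\cos^2\theta\,d\varphi\right)U\,,
\end{split}
\ee
with $A=qU/\rho^2$ and $0<\theta\leq\pi/2$. In this section $\Xi=1-j^2$, $\rho^2=r^2+j^2+\Xi\cos^2\theta$, and
\be
\begin{gathered}
U=\sin^2\theta\left(dv+\tfrac12du\right)+\frac{\cos^2\theta}{\Xi}(du-j\,d\varphi)\,,\qquad h=\frac{2(m+jq)\rho^2-q^2}{\rho^4}\,,\\
\Delta=\frac{(r^2+1)^2(r^2+j^2)+q^2+2jq}{r^2}-2m\,.
\end{gathered}
\ee
The largest root $r_+$ of $\Delta$ is a Killing horizon.

We have $g_{vv}=h\sin^4\theta$, and the $(v,\varphi)$ block of the metric has determinant
\be\label{D}
\frac{\sin^4\theta\cos^2\theta}{\Xi\rho^2}\,D(r)\,,\qquad D(r)=2(m+jq)(r^2+j^2)-q^2\,.
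\ee
If $D(r_+)>0$, then $D$ and $h$ are positive for $r\geq r_+$. Hence $u$ is a time function outside the horizon, and appendix~\ref{a:tst} shows that the twisted solution is regular.

For the asymptotics, define $\hat r^2=(1+r^2)\sin^2\theta$ and $\hat r^2|\mathbf x|^2=(r^2+j^2)\cos^2\theta/\Xi$, with $\varphi$ the polar angle of $\mathbf x$. For $m=q=0$ the metric~\eqref{trap} becomes
\be
-du^2+\hat r^2\left(-2\,du\,dv-|\mathbf x|^2du^2+d\mathbf x^2\right)+\frac{d\hat r^2}{\hat r^2}\,,
\ee
which exhibits the trap. Under the dilatation of section~\ref{s:sol}, acting on $\hat r$, we have $r=O(\lambda)$ and $\cos^2\theta=O(\lambda^{-2})$. All terms containing $m$ or $q$ are then $O(\lambda^{-2})$, so the twisted solution again approaches~\eqref{vac}.

For $a_1<1$ the seed has a Killing spinor when $m=q(1+a_1+j)$~\cite{cclp}. Choose it to be an eigenvector of the Kosmann derivative along $\partial_{\varphi_1}$. On the axis of this rotation the derivative acts algebraically, with eigenvalues $\pm i/2$, and a Killing spinor vanishes nowhere. The eigenvalue along $\partial_v$ is therefore $\mp\frac i2(1-a_1^2)$.

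Now normalize the spinor at a fixed point with $\theta>0$. The Killing spinor equation depends continuously on $a_1$ up to $a_1=1$. A subsequence thus converges locally to a non-zero Killing spinor of~\eqref{trap} that is invariant under $\partial_v$. As in section~\ref{s:susy}, it survives flavour twists.

The regular BPS values are
\be
q=2(1+j)^2\,,\qquad m=(2+j)\,q\,,\qquad -\tfrac12<j<1\,.
\ee
They give $r^2\Delta=(r^2-1-2j)^2\left(r^2+(2+j)^2\right)$ and $D(r_+)=4(1+j)^4(1+2j)>0$. Integrating the area element obtained from~\eqref{D}, we find a one-parameter family of supersymmetric Schr\"odinger black holes with the finite entropy
\be
S=\frac{4\pi^2\Delta v\,\text{Vol}(Y)}{\kappa^2}\;\frac{(1+j)\sqrt{1+2j}}{1-j}\,.
\ee

\section{Conclusions}\label{s:concl}

A magnetic field or a trap, combined with a flavour twist, makes the extremal limit of a Schr\"odinger black hole supersymmetric. The magnetic field also allows the particle number circle to close off smoothly at any radius. The solitons shrink to $r_s=0$ as $\omega\to0$, so the existence of a causal soliton at zero field remains open.

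The existence, regularity and supersymmetry of the solutions do not depend on a holographic dictionary. The phase diagram does, in that we fixed the charges through the first law and used the same expressions for the solitons. It also compares only the solutions constructed here, and we have not studied their stability. As for other backgrounds with compact $v$~\cite{mmt}, stringy corrections matter where the $v$ circle is small. This happens at large $r$, and close to the line~\eqref{Tc}.

It would be interesting to count the BPS entropy in the dual theory. The entropy equals that of the seed, whose relation to a light-cone index is discussed in~\cite{dm}. A count would require showing that this index is unchanged by the twist.

\appendix

\section{TsT formulae and regularity}\label{a:tst}

Let $\mathcal E=g+B$ in the string frame, and let $\Pi$ be the bivector $\zeta\wedge K$. The TsT transformation~\cite{lm,ei} is
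\be
\mathcal E'^{-1}=\mathcal E^{-1}+\Pi\,,\qquad e^{2\Phi'}=\M e^{2\Phi}\,,\qquad \sum\mathcal F'\wedge e^{B'}=(1+\iota_\zeta\iota_K)\sum\mathcal F\wedge e^{B}\,,
\ee
with $\M^{-1}=\det(1+\mathcal E\Pi)$. It implies
\be\label{ginv}
g'^{-1}=(1+\mathcal E\Pi)^Tg^{-1}(1+\mathcal E\Pi)\,,\qquad e^{-2\Phi'}\sqrt{-g'}=e^{-2\Phi}\sqrt{-g}\,.
\ee
Assume that $g$ is positive semi-definite on the span of $\zeta$ and $K$, that $\iota_\zeta B=0$, and, if there is a horizon, that $B(K,\xi)=0$. Then $\M^{-1}=1+|\zeta|^2|K|^2-(\zeta\cdot K)^2\geq1$. The new fields are therefore analytic wherever the old ones are, and $g'$ is Lorentzian. Since $\Pi$ annihilates $du$ and $dr$, the components $g^{uu}$, $g^{ur}$ and $g^{rr}$ are unchanged.

The invariance of horizon data under T-duality goes back to~\cite{hw}; we give the argument in the form we need. On the horizon, $g\xi$ is proportional to $dr$. By our assumptions on $B$,
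\be
\Pi\mathcal E^T\xi=\Pi g\xi=O(r-r_+)\,.
\ee
Equation~\eqref{ginv} then gives $g'\xi=g\xi$ on the horizon. It also gives $g'(\xi,\xi)=g(\xi+\delta,\xi+\delta)$, where $\delta=O(r-r_+)$ lies in the span of $\zeta$ and $K$. Both $g(\xi,\zeta)$ and $g(\xi,K)$ vanish on the horizon, so
\be
g'(\xi,\xi)=g(\xi,\xi)+O\left((r-r_+)^2\right).
\ee
Hence $\xi$ still generates the horizon, with the same surface gravity. The Einstein frame area element is determined by $e^{-2\Phi}\sqrt{-g}$, $\xi$ and $g\xi$ on the horizon, so it is unchanged as well.

For the first twist $B=0$, and the assumptions hold when $g_{vv}\geq0$. This twist multiplies the metric on the $(\zeta,K_1)$ plane by $\M$ and leaves the orthogonal complement alone. The metric thus stays positive semi-definite on the span of $\zeta$, $K_1$ and $K_2$.

S-duality preserves the Einstein metric and makes the $C_2$ of~\eqref{TsT} the new $B$-field, up to sign. With $\chi_i=\Theta(K_i)$, we have
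\be
\iota_\zeta C_2=0\,,\qquad \iota_{K_2}C_2=-\tfrac12\chi_1\left(\chi_2\,dA_v+2A_v\,d\chi_2\right).
\ee
The second expression vanishes on $\xi$, because $\xi$ preserves $A_v$ and $\chi_2$. The assumptions therefore hold for the second twist too.

\section{The seed as a solution to the equations of motion}\label{a:eom}

Put $X=r^2$, $\ell=hk$ and $c=2aX-\omega^2$, and let a dot denote $d/dX$. In the basis $(du,U)$ the metric has the block
\be
G=\begin{pmatrix}c&-\ell\\-\ell&h\end{pmatrix},\qquad\det G=-X^2f\,.
\ee
With $\text{vol}_5=r^3du\wedge U\wedge dr\wedge dx\wedge dy$, we find
\be
\begin{split}
F&=-\frac{2q}{r^3}\,dr\wedge U+\frac{2\omega q}{r^2}\,dx\wedge dy\,,\\
\star F&=-\frac{2q}{r^2}(c\,du-\ell\,U)\wedge dx\wedge dy+\frac{2\omega q}{r^3}\,du\wedge U\wedge dr\,.
\end{split}
\ee
Both $d\star F$ and $F\wedge F$ equal $-8\omega q^2r^{-5}\,dr\wedge U\wedge dx\wedge dy$. Also $F^2=16q^2(\omega^2-aX)/X^4$.

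Rotations of the plane and the reflection $(u,v,y)\to-(u,v,y)$ leave only the $xx$, $rr$ and $(du,U)$ components of the Einstein equations. The corresponding curvature components are
\be
\begin{split}
R^x{}_x&=-\frac2X\,\partial_X(X^2f)-\frac{2\omega^2h}{X^2}\,,\\
R^i{}_j&=\frac2X\,\dot{\mathsf T}^i{}_j+\frac{2\omega^2}{X^2}\begin{pmatrix}0&0\\-\ell&h\end{pmatrix},\qquad \mathsf T=X\,(\det G)\,G^{-1}\dot G\,,\\
R^r{}_r-\tfrac12R&=-\det\dot G+\frac1X\,\partial_X(X^2f)+f+\frac{\omega^2h}{X^2}\,.
\end{split}
\ee
For our functions,
\be
\mathsf T=\begin{pmatrix}4ap-X^2-\frac{2aq^2}{X}+\frac{\omega^2q^2}{X^2}&\;-4p+\frac{3q^2}{X}+\frac{\omega q^3}{X^3}\\[1mm] 4a\omega q+\omega^2X-\frac{\omega^3q}{X}&\;-4ap-X^2+\frac{4aq^2+2\omega^2p}{X}-\frac{\omega^2q^2}{X^2}\end{pmatrix}.
\ee
Substituting, we obtain
\be
\begin{gathered}
R^x{}_x=-4-\frac{F^2}{4}+\frac{6\omega^2q^2}{X^4}\,,\qquad R^r{}_r-\tfrac12R=6-\frac{6aq^2}{X^3}\,,\\
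R^i{}_j=-\left(4+\frac{F^2}4\right)\delta^i_j-\frac{6q^2}{X^4}\begin{pmatrix}0&\ell\\0&c\end{pmatrix}.
\end{gathered}
\ee
These are the values required by~\eqref{eom}.

\section{Killing spinor}\label{a:spinor}

The Killing spinor equation of~\cite{gv}, after charge conjugation and in our normalization, is
\be
\mathcal D_\mu\epsilon\equiv\left[\nabla_\mu-\tfrac i8\left(\Gamma_\mu{}^{\nu\lambda}-4\delta_\mu^\nu\Gamma^\lambda\right)F_{\nu\lambda}-\tfrac12\Gamma_\mu-\tfrac{3i}2A_\mu\right]\epsilon=0\,.
\ee
Assume~\eqref{bps}. In the region $b>0$ define
\be
n=\frac{r^4-2\omega q}{r^2b}\,,\qquad w=n-\frac q{r^2}\,,\qquad \beta=\frac{r^2\sqrt f}{b}\,.
\ee
An orthonormal frame for~\eqref{seed}, in which we take $\Gamma^{01234}=i$, is
\be
e^0=b\,du+w\,\sigma\,,\quad e^1=\frac{dr}{r\sqrt f}\,,\quad e^2=\beta\sigma\,,\quad e^3=r\,dx\,,\quad e^4=r\,dy\,.
\ee
The gauge field is $A=\omega\,du-e^0+n\sigma$. Writing $e^{ab}=e^a\wedge e^b$, we have
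\be
\begin{gathered}
F=\alpha_0e^{01}+F_1e^{12}+F_2e^{34}\,,\qquad de^0=n_1e^{12}+n_2e^{34}-F\,,\\
de^2=\alpha_1e^{12}+\alpha_2e^{34}\,,\qquad de^3=\sqrt f\,e^{13}\,,\qquad de^4=\sqrt f\,e^{14}\,,
\end{gathered}
\ee
where
\be
\begin{gathered}
\alpha_0=r\sqrt f\,\frac{b'}b\,,\qquad\alpha_1=r\sqrt f\,\frac{\beta'}\beta\,,\qquad\alpha_2=\frac{2\omega\beta}{r^2}\,,\\
n_1=\frac{bn'}r\,,\qquad n_2=\frac{2\omega n}{r^2}\,,\qquad F_1=-\frac{2q(b-aw)}{r^4}\,,\qquad F_2=\frac{2\omega q}{r^4}\,.
\end{gathered}
\ee

Insert~\eqref{eps}. The phase cancels the term $\omega\,du$ in $A$, and the projections imply $\Gamma^2\epsilon=-i\Gamma^1\epsilon$ and $\Gamma^4\epsilon=-i\Gamma^3\epsilon$. The frame components become
\be
\begin{aligned}
4\mathcal D_0\epsilon&=-ic_1\,\epsilon\,,&4\mathcal D_1\epsilon&=(c_1-c_2)\Gamma^1\epsilon\,,\\
4\mathcal D_2\epsilon&=i\left[c_3-(c_1-c_2)\Gamma^1\right]\epsilon\,,\qquad&4\mathcal D_I\epsilon&=\left[c_4\Gamma^{1I}+c_2\Gamma^I\right]\epsilon\,,
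\end{aligned}
\ee
for $I=3,4$, with
\be
\begin{aligned}
c_1&=n_1+n_2-4\,,&c_2&=n_2+F_2-F_1-2\,,\\
c_3&=\alpha_0+2\alpha_1+\alpha_2-6n/\beta\,,\qquad&c_4&=\alpha_2-\alpha_0-2\sqrt f\,.
\end{aligned}
\ee

All four coefficients vanish. The identity $(r^2b)'=2\omega r$ gives $c_4=0$. It also gives $n_1+n_2=(r^2bn)'/r^3=4$, so $c_1=0$. Direct substitution gives $n_2+F_2-F_1=2(r^2bn+2\omega q)/r^4=2$, so $c_2=0$. Finally, using $c_4=0$,
\be
c_3=\frac{(r^6f)'-6r\,(r^4-2\omega q)}{r^5\sqrt f}\,,
\ee
which vanishes because~\eqref{bps} implies $r^6f=r^6-6\omega q\,r^2+\text{const}$.

\end{document}
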